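# Recoil-induced vortex splitting and the synthetic magnetic field in a condensate with spin-orbital-angular-momentum coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Laguerre-Gaussian beam of charge $l$ and a tilted running wave couple the spin of a Bose-Einstein condensate to both its angular and its linear momentum. Simulations have suggested that the ground state carries a single $l$-fold phase singularity. We determine the vortex core analytically for wide beams, at arbitrary fixed Raman strength and nonzero tilt, without an adiabatic approximation. When the cloud covers the beam axis and its chemical potential is below the detuning, the core of every Gross-Pitaevskii ground state consists of exactly $l$ singly quantized vortices. They lie at the zeros of the degree-$l$ Taylor polynomial of the exponential, rotated and scaled by a recoil length, with an error that decays as a power of the waist $w$. The majority component is vortex-free up to a radius of sharp order $(w^{2l}\ln w)^{1/(2l+1)}$, at which scale vortices of both signs appear. We also obtain the synthetic magnetic field in the core and the beam that produces any prescribed arrangement of the $l$ vortices, including their recombination.

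**Keywords:** spinor condensates, synthetic gauge fields, vortex splitting, spin-orbital-angular-momentum coupling

## 1. Introduction

Raman dressing allows neutral atoms to move as charged particles do in a gauge field [1,2]. A transfer of photon momentum produces spin-linear-momentum coupling (SLMC) [3]. A transfer of angular momentum from a Laguerre-Gaussian (LG) beam produces spin-orbital-angular-momentum coupling (SOAMC), which has been proposed [4,5] and realized [6,7] in Bose gases. For copropagating beams, calculations of the ground state have found coreless vortices, angular stripes and vortex molecules [8,9].

Liu, Chen and Deng [10] combined the two couplings by tilting a running wave against an LG beam. They derived the adiabatic synthetic magnetic field and computed ground states for $l=1,2,3$. They reported a single multiply quantized singularity that survives the tilt, and a density pattern resembling the synthetic field.

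Two other lines of work bear on this problem. In linear optics, Dennis and Götte showed that a Fourier multiplier unfolds a high-order vortex into the roots of an Appell polynomial [11]; see [12] for general input constellations. In Ginzburg-Landau theory, the limiting density of vortices is known for uniform fields [13] and for fields that change sign [14,15]. Neither determines the condensate core. The synthetic flux through half of the cloud grows in proportion to the waist, so the majority component cannot be assumed uniform. One majority vortex near the axis would alter the core, and a limiting density does not exclude one vortex.

Here we exclude such a vortex and determine the core for every $l$. The main tool is an inequality for the stream function of the atomic current, which every vortex must nearly saturate. We find that for wide beams and $l\ge2$ the singularity of [10] is split at every fixed nonzero tilt, by a distance that stays finite as the waist grows. We also find the beam that undoes the splitting.

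Section 2 gives the model and the main result. Section 3 derives the synthetic field and the vortex-free radius. Section 4 determines the core and discusses its consequences, and section 5 concludes.

## 2. Model and Hamiltonian

We set $\hbar=2M=1$, with $M$ the atomic mass, and write $z=x+iy$, $r=|z|$. The atoms occupy a hard-wall disc $r<\Lambda w$. Up to a constant, the single-particle Hamiltonian is

$$
\hat H_0=-\nabla^2+V(z/w)+\begin{pmatrix}0&\bar\Omega e^{ikx}\\ \Omega e^{-ikx}&D\end{pmatrix},
\qquad \Omega(z)=\Omega_R\,w^{-l}Q(z)F(z/w). \tag{1}
$$

Here $k=k_L\sin\vartheta>0$ is the in-plane recoil at tilt $\vartheta$, $D>0$ is the detuning, and $\Omega_R\ne0$ is real. The polynomial $Q$ is monic of degree $l\ge1$, with coefficients in a fixed bounded set. The real potential $V$ and the envelope $F$ are smooth, with $V(0)=0$ and $F(0)=1$. The model of [10] has $Q=z^l$, $F=1$, $D=-\delta$ and a Stark shift $V\propto r^{2l}$.

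We scale the fields so that $g_{\uparrow\uparrow}=1$. With $\rho_\sigma=|\Psi_\sigma|^2$ and $\rho=\rho_\uparrow+\rho_\downarrow$, the energy is

$$
E=\langle\Psi,\hat H_0\Psi\rangle+I,\qquad I=\int W,\qquad W=\tfrac12\left(\rho_\uparrow^2+2\gamma\rho_\uparrow\rho_\downarrow+\gamma'\rho_\downarrow^2\right), \tag{2}
$$

where $\gamma\ge0$ and $\gamma'>0$. Reference [10] takes $\gamma=\gamma'=1$. A ground state is any minimizer of $E$ at fixed $N=\int\rho$. It satisfies

$$
\begin{aligned}
(-\nabla^2+V-\mu+\rho_\uparrow+\gamma\rho_\downarrow)\Psi_\uparrow&=-\bar\Omega e^{ikx}\Psi_\downarrow,\\
(-\nabla^2+V-\mu+D+\gamma\rho_\uparrow+\gamma'\rho_\downarrow)\Psi_\downarrow&=-\Omega e^{-ikx}\Psi_\uparrow .
\end{aligned}\tag{3}
$$

We take the thermodynamic limit $w\to\infty$ with the other parameters fixed, and consider ground states with

$$
N\ge N_0w^2,\qquad 0<\mu_1\le\mu\le\mu_2<D \tag{4}
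$$

for fixed $N_0>0$, $\mu_1$ and $\mu_2$. Thus the cloud covers the axis, and its interaction energy there is below the detuning.

Such states exist for each $\mu\in(0,D)$. Indeed, a minimizer of $G=E-\mu N$ is a ground state for its own atom number. A spin-up trial state gives $G\le-\text{const}\cdot w^2$. Since (3) implies $G=-I$, the density bound of section 3.1 gives $N\ge N_0w^2$ for some $N_0>0$.

Define

$$
m=D+(\gamma-1)\mu,\qquad b=\frac{2k}{m+k^2},\qquad L=(w^{2l}\ln w)^{1/(2l+1)}. \tag{5}
$$

The length $b$ is the recoil velocity divided by the recoil-shifted detuning. Let $P$ be the unique polynomial with $P+ibP'=Q$, that is,

$$
P=\sum_{j=0}^{l}(-ib)^jQ^{(j)}. \tag{6}
$$

**Theorem.** *There are constants $0<c_*<K_*$ such that, for each $\varepsilon\in(0,1)$ and all sufficiently large $w$, every ground state satisfying (4) has the following properties.*

*(i) $\Psi_\uparrow$ has no zero in $r\le c_*L$. In $r\le K_*L$ it has a vortex of winding $+1$ with $y<0$ and one of winding $-1$ with $y>0$.*

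*(ii) Throughout $r\le c_*L$,*

$$
\frac{\Psi_\downarrow}{\Psi_\uparrow}=-\frac{\Omega_R\,e^{-ikx}}{w^l(m+k^2)}\,\big[P(z)+\mathcal R(z)\big],\qquad
|\mathcal R|+|\nabla\mathcal R|\le C_\varepsilon(1+r)^l\Big(L^{-1+\varepsilon}+\frac rw\Big). \tag{7}
$$

*(iii) For the LG beam $Q=z^l$, the component $\Psi_\downarrow$ has exactly $l$ zeros in $r\le c_*L$. Each has winding $+1$, and their positions are*

$$
z_j=-ib\,\zeta_j+O(L^{-1+\varepsilon}), \tag{8}
$$

*where $\zeta_1,\dots,\zeta_l$ are the $l$ distinct roots of $T_l(\zeta)=\sum_{s=0}^l\zeta^s/s!$.*

No symmetry or uniqueness of the ground state is assumed, and $\Omega_R/D$ need not be small. Below, $C$ denotes constants independent of $w$ and of the ground state, all statements are for large $w$, and $B(a,R)$ is the disc with centre $a$ and radius $R$.

## 3. Synthetic magnetic field and the vortex-free disc

### 3.1 Basic bounds

Equations (3) give $\frac12\nabla^2\rho\ge2W-C\rho$, and $W\ge\rho^2/C$. Evaluating at the maximum of $\rho$ gives $\rho\le C$. Elliptic estimates then bound each derivative of $\Psi$ uniformly on $r\le\Lambda w/2$.

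We will twice use the following comparison principle. For fixed $\nu>0$ and $p\ge1$, suppose that $f\ge0$ obeys

$$
(-\nabla^2+\nu)f\le\mathcal M(1+|z-a|)^p\ \text{ in }B(a,R),\qquad f\le\mathcal M(1+R)^p\ \text{ on }\partial B(a,R). \tag{9}
$$

Then $f\le C\mathcal M(1+|z-a|)^p$ in the disc. The barrier is $(A^2+|z-a|^2)^{p/2}$, whose Laplacian is at most $\nu/2$ times itself for large $A$.

By (4), $V-\mu+D$ has a positive lower bound on a disc $r\le c_0w$. Kato's inequality and (3) give (9) for $f=|\Psi_\downarrow|$, so

$$
|\Psi_\downarrow|\le Cw^{-l}(1+r)^l\qquad(r\le c_0w). \tag{10}
$$

We work in the disc $r\le R_*$ and use the parameters

$$
R_*=L\ln w=o(w),\qquad \eta=(R_*/w)^l,\qquad \tau=\eta^4+\eta^2/R_*+w^{-2}.
$$

Since $\eta^2R_*=(\ln w)^{2l+2}$, we have $\tau\le C(\ln w)^{4l+4}R_*^{-2}$. Hence

$$
\tau R^2\le C_\varepsilon R^\varepsilon\qquad(1\le R\le R_*). \tag{11}
$$

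The constraint on $N$ has little effect on local variations. Let $\Psi'$ be bounded by a constant and equal $\Psi$ for $r\ge R_*$, and put $s=N/N[\Psi']$. Minimality gives

$$
G[\Psi]\le G[\sqrt s\,\Psi']=sG[\Psi']+(s^2-s)I[\Psi'].
$$

Using $G[\Psi]=-I[\Psi]$, $I[\Psi]\le CN$ and (4), we obtain

$$
G[\Psi']-G[\Psi]\ge(s-1)\Big(\frac{I[\Psi]}s-I[\Psi']\Big)\ge-\frac C{w^2}\Big(\sum_\sigma\int|\rho'_\sigma-\rho_\sigma|\Big)^2. \tag{12}
$$

### 3.2 Vortices of the majority component

Set $n(z)=\mu-V(z/w)$ and $u=\Psi_\uparrow/\sqrt n$. Translate $u$ by any sequence of points in $r\le R_*$ and let $w\to\infty$. Along a subsequence, $\mu$ converges and the translates converge smoothly on compact sets. Locally, $V$, $\Omega$ and $\Psi_\downarrow$ tend to zero. By (12), the limit $U$ therefore minimizes

$$
\int|\nabla U|^2+\tfrac\mu2(1-|U|^2)^2
$$

on every bounded domain, for its own boundary values.

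These minimizers are classified [16–19]. Each is a constant of modulus one or, up to a translation and a constant phase, a unit vortex $f_1(\sqrt\mu\,r)e^{\pm i\arg z}$. The profile satisfies $f_1(0)=0$, $f_1(\infty)=1$ and $f_1'>0$ on $[0,\infty)$ [20]. In particular, the Jacobian of a unit vortex never vanishes.

Since the translations were arbitrary, there is a fixed $d_0\ge1$ such that the following hold in $r\le R_*$.

- Every point with $|u|\le1/2$ lies within $d_0$ of a zero of $u$.
- Each zero $a$ has winding $q=\pm1$. On $B(a,d_0)$ we have $q\det\nabla u>0$, and $|u|>1/2$ on its boundary.
- The least distance between distinct zeros tends to infinity with $w$.

In the rest of this section, "vortex" means a zero of $u$.

### 3.3 Excess energy

We separate off the local response of the minority component by writing

$$
\Psi_\downarrow=e^{-ikx}\psi,\qquad\psi=\chi-\alpha u,\qquad\alpha=\frac{\sqrt n\,\Omega}{\tilde m+k^2},\qquad\tilde m=D+(\gamma-1)n .
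$$

On $r\le R_*$, the function $\tilde m$ has a positive lower bound, $|\alpha|+|\chi|\le C\eta$ and $|\nabla\alpha|\le C\eta/R_*$. Completing squares, the integrand of $G$ is exactly

$$
\begin{aligned}
&|\nabla(\sqrt n\,u)|^2+\tfrac{n^2}2(1-|u|^2)^2-\tfrac{n^2}2+\gamma n(|u|^2-1)|\psi|^2+\tfrac{\gamma'}2|\psi|^4\\
&\quad+|\nabla\psi|^2-2k\,\mathrm{Im}(\bar\psi\,\partial_x\psi)+(\tilde m+k^2)(|\chi|^2-|\alpha u|^2).
\end{aligned}\tag{13}
$$

Define the excess energy density

$$
\mathfrak e=n|\nabla u|^2+\tfrac{n^2}2(1-|u|^2)^2+|\nabla\chi-ik\hat{\mathbf e}_x\chi|^2+\tilde m|\chi|^2 .
$$

It is comparable to $|\nabla u|^2+(1-|u|^2)^2+|\nabla\chi|^2+|\chi|^2$.

When (13) is expanded, the cross term $2k\,\mathrm{Im}(\overline{\alpha u}\,\partial_x\chi)$ equals a total derivative plus $O(|\nabla(\alpha u)||\chi|)$. Also $|\nabla(\alpha u)|\le C\eta(\sqrt{\mathfrak e}+1/R_*)$ and $|\nabla n|\le C/w$. Thus (13) equals

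$$
-\tfrac{n^2}2-(\tilde m+k^2)|\alpha|^2+2k\,\partial_x\mathrm{Im}(\overline{\alpha u}\,\chi)+\mathfrak e+O\big(\eta\mathfrak e+\sqrt{\tau\mathfrak e}+\tau\big). \tag{14}
$$

The same expansion holds for any $H^1$ pair $(u',\chi')$ with $|u'|\le C$ and $|\chi'|\le C\eta$.

Suppose such a pair agrees with $(u,\chi)$ outside a disc $B\subset\{r\le R_*\}$ of radius $R$. The first three terms of (14) have the same integral for both pairs. By Cauchy-Schwarz, the error in (12) is at most $C(R/w)^2\int_B(\mathfrak e+\mathfrak e'+\tau)$. Therefore, for each fixed $\kappa\in(0,1]$,

$$
\int_B\mathfrak e\le(1+\kappa)\int_B\mathfrak e'+C_\kappa\tau R^2. \tag{15}
$$

From now on all points and discs lie in $r\le KL$, for an arbitrary fixed $K$. Only the threshold for $w$ depends on $K$. We claim that, for every $\varepsilon>0$,

$$
\mathcal E(R):=\int_{B(a,R)}\mathfrak e\le C_\varepsilon R^\varepsilon\qquad(R\ge1). \tag{16}
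$$

The proof uses the averaged projection of Hardt, Kinderlehrer and Lin [21]. Take $R\ge4$ and put $X=1+\mathcal E(2R)\le CR^2$. Choose $s\in(R,2R)$ with $\oint_{\partial B(a,s)}\mathfrak e\le X/R$. Let $u_s,\chi_s$ be the values on this circle, extended as constants along rays from $a$. Let $\lambda_t$ be the radial function that rises linearly from $0$ at radius $s-t$ to $1$ at radius $s$, and vanishes further inside. For $t=R/(2\sqrt X)$, the function $Y=\lambda_tu_s$ satisfies

$$
\int_{B(a,s)}|\nabla Y|^2\le C(R/t+tX/R)\le C\sqrt X .
$$

For $|p|<1/2$, let $\Pi_p(Y)$ be the point where the ray from $p$ through $Y$ meets the unit circle, multiplied by $\min(1,R|Y-p|)$. Then

$$
|\nabla_Y\Pi_p|\le\frac C{\max(|Y-p|,1/R)},\qquad|\Pi_p(Y)-Y|\le C\big|1-|Y|\big| .
$$

In (15), on $B(a,s)$, use

$$
u'=\Pi_p(Y)+\lambda_1\,[u_s-\Pi_p(u_s)],\qquad\chi'=\lambda_1\chi_s,
$$

and average over $p$. The mean of $|\nabla_Y\Pi_p|^2$ is at most $C\ln R$. At each point, $|\Pi_p(Y)|=1$ except for a fraction $O(R^{-2})$ of the values of $p$, so the mean potential energy of $\Pi_p(Y)$ is $O(1)$. The terms containing $\lambda_1$ contribute at most $C(X/R)\ln R\le C\sqrt X\ln R$. Hence

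$$
\mathcal E(R)\le C\ln R\,\sqrt{1+\mathcal E(2R)}+C\tau R^2 .
$$

Starting from $\mathcal E(R)\le CR^2$ and using (11), finitely many iterations give (16). The enlarged discs remain in $r\le R_*$ because $R_*/L\to\infty$.

### 3.4 The synthetic field

The total current $\mathbf j=\mathrm{Im}(\Psi^\dagger\nabla\Psi)$ is divergence-free by (3). We write $\mathbf j=\mu\nabla^\perp h$, where $\nabla^\perp=(-\partial_y,\partial_x)$ and $|\nabla h|\le C$.

To measure vorticity, fix a smooth nondecreasing function $\Xi$ with $\Xi(0)=0$ and $\Xi=1$ on $[1/4,\infty)$, and put

$$
\mathbf J=\Xi(|u|^2)\nabla\arg u,\qquad\omega=\operatorname{curl}\mathbf J=2\Xi'(|u|^2)\det\nabla u .
$$

By section 3.2, $\omega$ is supported in the discs of radius $d_0$ around the vortices. On each such disc it has the sign $q$ of the vortex and integral $2\pi q$. Moreover $|\mathbf J-\mathrm{Im}(\bar u\nabla u)|\le C\big|1-|u|^2\big||\nabla u|\le C\mathfrak e$.

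In terms of $u$ and $\psi$,

$$
\mathbf j=n\,\mathrm{Im}(\bar u\nabla u)+\mathrm{Im}(\bar\psi\nabla\psi)-k|\psi|^2\hat{\mathbf e}_x .
$$

The middle term is $O(\eta\sqrt{\mathfrak e}+\eta^2/R_*)$, and $|\psi|^2=|\alpha|^2+O(\eta\sqrt{\mathfrak e})$. Replace $n,\tilde m,F$ by their axial values and $|Q|^2$ by $r^{2l}$. Since $\eta$ and $1/R_*$ are both at most $R_*/w$, this gives

$$
\nabla^\perp h=\mathbf J-\frac{k\Omega_R^2}{(m+k^2)^2}\frac{r^{2l}}{w^{2l}}\,\hat{\mathbf e}_x+\boldsymbol\xi,\qquad
|\boldsymbol\xi|\le C\Big[\mathfrak e+\frac{R_*}w\big(\sqrt{\mathfrak e}+\eta^2\big)\Big].
$$

Taking the curl identifies the synthetic magnetic field $\mathcal B$:

$$
\nabla^2h=\omega+\mathcal B+\operatorname{curl}\boldsymbol\xi,\qquad
\mathcal B=\frac{2lk\,\Omega_R^2}{(m+k^2)^2}\,\frac{y\,r^{2l-2}}{w^{2l}}. \tag{17}
$$

Let $\beta=1/(4l+4)$. Then $(R_*/w)(\ln w)^{2l+2}\le w^{-2\beta}$. Also $|\rho-\mu|\le C(\sqrt{\mathfrak e}+R_*/w)$. Equation (16) with $\varepsilon=\beta$ and Cauchy-Schwarz give, for $R\ge1$,

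$$
\int_{B(a,R)}|\boldsymbol\xi|\le CR^{1-\beta},\qquad\int_{B(a,R)}|\rho-\mu|\le CR^{2-\beta}. \tag{18}
$$

### 3.5 An inequality for the stream function

Inserting a vortex-antivortex pair cannot lower the energy of a ground state. We show that this implies

$$
|h(a)-h(a')|\le\ln(1+|a-a'|)+C_0 \tag{19}
$$

for any two points. This is a pointwise counterpart of the obstacle constraint in the mean-field theory of vortices [13].

We may assume $d=|a-a'|\ge4$. Let $\Theta=\arg[(z-a)/(z-a')]$ for $|z-a|\le2d$, and cut its principal branch off smoothly to zero between radii $2d$ and $3d$. Use $\Psi'=v\Psi$ in (12), with

$$
v=\min(1,|z-a|)\min(1,|z-a'|)\,e^{i\Theta}.
$$

The unit discs around $a$ and $a'$ contribute $O(1)$. Outside them the densities are unchanged, and the energy density changes by $\rho|\nabla\Theta|^2+2\mathbf j\cdot\nabla\Theta$.

On this outer region, $\int|\nabla\Theta|^2=4\pi\ln d+O(1)$. Summing (18) over dyadic annuli around $a$ and $a'$ gives $\int|\rho-\mu||\nabla\Theta|^2\le C$. Finally, $\operatorname{curl}\mathrm{Im}(\bar v\nabla v)$ is bounded and supported in the two unit discs, with integrals $\pm2\pi$. Integration by parts therefore gives

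$$
2\int\mathbf j\cdot\mathrm{Im}(\bar v\nabla v)=-4\pi\mu[h(a)-h(a')]+O(1).
$$

Thus $4\pi\mu[\ln d-h(a)+h(a')]\ge-C$. Exchanging the two points proves (19).

Now let $a$ be a vortex of sign $q$. The slack in (19) is

$$
Z_a(z)=\ln(1+|z-a|)+C_0-q[h(z)-h(a)]\ge0 .
$$

We claim that if $B(a,R+d_0)$ contains no vortex of sign $-q$, then

$$
\frac1{R^2}\int_{B(a,R)}Z_a\le C+C\,\frac{|a|\,R^2(|a|+R)^{2l-2}}{w^{2l}}. \tag{20}
$$

Let $\bar h(s)$ be the mean of $h$ on $\partial B(a,s)$. For $d_0\le s\le R$, equation (17) gives

$$
2\pi s\,q\bar h'(s)\ge2\pi-\Big|\int_{B(a,s)}\mathcal B\Big|-\oint_{\partial B(a,s)}|\boldsymbol\xi| .
$$

Because $\mathcal B$ is odd in $y$,

$$
\Big|\int_{B(a,s)}\mathcal B\Big|=\Big|\int_{B(0,s)}[\mathcal B(a+z)-\mathcal B(z)]\Big|\le C|a|s^2(|a|+s)^{2l-2}w^{-2l}.
$$

Divide by $2\pi s$ and integrate. The contribution of $\boldsymbol\xi$ is bounded by (18) and a dyadic sum. The term $\ln s$ cancels the logarithm in $Z_a$. So every circular mean of $Z_a$ is bounded by the right side of (20), the case $s\le d_0$ being immediate. This proves (20).

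### 3.6 Proof of part (i)

*Vortices near the axis have a common sign.* Suppose that $B(0,\theta L)$ contains opposite vortices $a,a'$ at distance $d$, where $\theta\in(0,1)$ is fixed. If either has an opposite vortex at distance less than $0.9d$, pass to that closer pair, and repeat. The process stops because distances between vortices are bounded below. By summing a geometric series, all selected points lie in $r\le20\theta L$.

For the final pair, $d\le2\theta L$, and $d\to\infty$ by section 3.2. Estimate (20) applies to both vortices with $R=0.8d$. The disc of radius $d/4$ about their midpoint lies in both averaging discs. On it, (19) gives

$$
Z_a+Z_{a'}\ge2\ln(d/4)-|h(a)-h(a')|\ge\ln d-C .
$$

Since $L^{2l+1}=w^{2l}\ln w$, it follows that

$$
\ln d\le C+C\theta^{2l+1}\Big(\frac d{2\theta L}\Big)^2\ln w\le C+C\theta^{2l+1}\ln d .
$$

The last step uses that $d^{-2}\ln d$ decreases for $d\ge2$ and that $\ln w\le2\ln(2\theta L)$. The constants do not depend on $\theta$. For small $\theta$ this bounds $d$, a contradiction. Fix such a $\theta$.

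*There is no vortex in a smaller disc.* Fix a smooth nonzero $g_0\ge0$ supported in $B(0,1/4)$. For $q=\pm1$ set $g(z)=g_0(z/R-iq/2)$. On its support $q\mathcal B>0$. If also $q\omega\ge0$ there, (17) and (18) give

$$
q\int h\,\nabla^2g\ge c_1(R/L)^{2l+1}\ln w-C \tag{21}
$$

with a constant $c_1>0$.

Take $R=\theta L/2$, and suppose there is a vortex $a$ of sign $q$ with $|a|\le cL$, where $c\le\theta/16$. All vortices in $B(0,\theta L)$ then have sign $q$, so both (20) and (21) hold. On the support of $g$ we have $\ln(1+|z-a|)=\ln R+O(1)$. Since $\int\nabla^2g=0$ and $|\nabla^2g|\le CR^{-2}$,

$$
\Big|\int h\,\nabla^2g\Big|\le C+\frac C{R^2}\int_{B(a,R)}Z_a\le C+Cc\,\theta^{2l}\ln w .
$$

This contradicts (21) when $c$ is a small enough multiple of $\theta$. Hence $u$ has no zero in $r\le cL$.

*The order of the radius is sharp.* Take $R=K_*L$. By (19), $|\int h\nabla^2g|\le C\ln w$ for large $w$, with $C$ independent of $K_*$. For large $K_*$, (21) is therefore false. So a vortex of sign $-q$ lies within $d_0$ of the support of $g$, and hence in $\{qy>0,\ r<K_*L\}$. Both values of $q$ are allowed, which proves (i) with $c_*=c/4$.

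## 4. Vortex splitting induced by SOAMC and SLMC

### 4.1 Uniformity of the majority component

On $r\le3cL/4$, every local limit in section 3.2 is now constant. Thus $|u|\to1$ uniformly there, and $u=|u|e^{iS}$ with a single-valued phase $S$. Write $\mathfrak e=n|u|^2|\nabla S|^2+\mathfrak e_2$, where $\mathfrak e_2\ge0$ and $n|u|^2=\mu+o(1)$.

We use the standard comparison with a harmonic function [22]. Take $|a|\le cL/2$ and $4\le R\le cL/4$. Choose $s\in(R/2,R)$ with $\oint_{\partial B(a,s)}\mathfrak e\le2\mathcal E(R)/R$. Let $S'$ be the harmonic extension of $S$ from this circle, and insert

$$
u'=[1+\lambda_1(|u_s|-1)]e^{iS'},\qquad\chi'=\lambda_1\chi_s
$$

in (15). Since $\int|\nabla S|^2-\int|\nabla S'|^2=\int|\nabla(S-S')|^2$, we get

$$
\int_{B(a,s)}\big(|\nabla(S-S')|^2+\mathfrak e_2\big)\le C(\kappa+R^{-1})\mathcal E(R)+C_\kappa\tau R^2 .
$$

The function $|\nabla S'|^2$ is subharmonic. Hence, for $0<t<1/2$,

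$$
\mathcal E(tR)\le C_1(t^2+\kappa+R^{-1})\mathcal E(R)+C_\kappa\tau R^2,
$$

with $C_1$ independent of $t$ and $\kappa$.

Choose $t$ with $3C_1t^2\le t^{2-\varepsilon}$ and set $\kappa=t^2$. Iterate from $R=cL/4$ for as long as $R\ge t^{-2}$. By (11) and (16),

$$
\mathcal E(1)\le C_\varepsilon L^{-2+\varepsilon}\big[\mathcal E(cL/4)+\tau L^2\big]\le C_\varepsilon L^{-2+2\varepsilon}.
$$

Derivatives of $u$ of every order are bounded. Interpolation therefore turns this local $L^2$ estimate into a pointwise one, with an arbitrarily small loss in the exponent. Renaming $\varepsilon$,

$$
|\nabla\Psi_\uparrow|+|\rho_\uparrow-n|\le C_\varepsilon L^{-1+\varepsilon}\qquad(r\le cL/2). \tag{22}
$$

### 4.2 Proof of parts (ii) and (iii)

A polynomial in $z$ is harmonic and satisfies $\partial_xP=P'$. Therefore

$$
(-\nabla^2+m)(e^{-ikx}P)=(m+k^2)e^{-ikx}(P+ibP')=(m+k^2)e^{-ikx}Q. \tag{23}
$$

Fix $|a|\le cL/4$ and define

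$$
\Phi=\Psi_\downarrow+\frac{\Omega_R\Psi_\uparrow(a)}{w^l(m+k^2)}\,e^{-ikx}P .
$$

Equations (3) and (23) give

$$
(-\nabla^2+m)\Phi=-\Omega_Rw^{-l}e^{-ikx}Q\,[F\Psi_\uparrow-\Psi_\uparrow(a)]-[V+\gamma(\rho_\uparrow-\mu)+\gamma'\rho_\downarrow]\Psi_\downarrow .
$$

By (10) and (22), the right side is bounded on $B(a,cL/4)$ by $\mathcal M(1+|z-a|)^{l+1}$, where

$$
\mathcal M=C_\varepsilon w^{-l}(1+|a|)^l\big(L^{-1+\varepsilon}+|a|/w\big).
$$

On the boundary of this disc, $|\Phi|\le C(L/w)^l\le\mathcal M(1+cL/4)^{l+1}$. So (9) holds for $|\Phi|$ with $\nu=m$ and $p=l+1$. The comparison principle and an interior gradient estimate give $|\Phi(a)|+|\nabla\Phi(a)|\le C\mathcal M$. Dividing by $\Psi_\uparrow$ and using (22) proves (7) at the arbitrary point $a$.

Outside a fixed disc, $|P|\ge r^l/2$, so (7) excludes zeros of $\Psi_\downarrow$ from there out to $r=c_*L$. Inside the fixed disc, $\mathcal R=O(L^{-1+\varepsilon})$ in $C^1$.

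For $Q=z^l$, equation (6) becomes

$$
P(z)=l!\,(-ib)^l\,T_l(iz/b). \tag{24}
$$

The roots of $T_l$ are simple, because $T_l-T_l'=\zeta^l/l!$ and $T_l(0)=1$. At each root, the Jacobian of $P$ is $|P'|^2>0$. By the inverse function theorem, $P+\mathcal R$ has exactly one zero near each root, at distance $O(L^{-1+\varepsilon})$ and with winding $+1$. It has no others. This proves (8) and completes the proof of the theorem. ∎

### 4.3 Shape and size of the core

For the charges studied in [10], the limiting vortex positions are as follows.

| $l$ | positions $(x,y)/b$ |
|---|---|
| 1 | $(0,1)$ |
| 2 | $(\pm1,1)$ |
| 3 | $(0,1.596)$ and $(\pm1.807,0.702)$, rounded |

The limiting pattern is symmetric under $x\to-x$, since $T_l$ has real coefficients. Its centroid is $(0,b)$ for every $l$, since $\sum_j\zeta_j=-l$. An $l$-independent centroid also occurs in optical reflection [11]. If $l\to\infty$ after $w\to\infty$, Szegő's theorem [23] shows that the points $iz_j/(lb)$ accumulate on the curve $|\zeta e^{1-\zeta}|=1$, $|\zeta|\le1$.

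In physical units, with $n_0=\mu/g_{\uparrow\uparrow}$ the axial density,

$$
b=\frac{\hbar^2k/M}{\hbar|\delta|+(g_{\uparrow\downarrow}-g_{\uparrow\uparrow})n_0+\hbar^2k^2/2M}. \tag{25}
$$

The splitting does not involve the Raman strength, the envelope or the shape of the trap.

Reference [10] uses $\hbar|\delta|=5E_L$, $k=k_L$ and a wavelength of $803.2$ nm, where $E_L$ is the recoil energy. These values give $b=1/(3k_L)\approx43$ nm. A cluster this small would look like one singularity on the scale of the cloud.

At fixed $m$, the length $b$ is largest when $k^2=m$. For spin-independent interactions and $|\delta|=2\pi\times100$ Hz, this occurs at $\vartheta\approx10^\circ$. It gives $b\approx0.76\ \mu$m, so the two vortices for $l=2$ are about $1.5\ \mu$m apart.

### 4.4 Density and synthetic field in the core

For $\varrho=\Psi_\downarrow/\Psi_\uparrow$, the Berry curvature of the ground-state spinor is

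$$
\mathcal B_\Psi=\operatorname{curl}(\mathbf j/\rho)=\frac{2\,\mathrm{Im}(\partial_x\bar\varrho\,\partial_y\varrho)}{(1+|\varrho|^2)^2}.
$$

Since (7) also controls first derivatives, on every fixed disc we have

$$
\begin{aligned}
\frac{\rho_\downarrow}{\rho_\uparrow}&=\frac{\Omega_R^2}{w^{2l}(m+k^2)^2}\Big[|P|^2+O(L^{-1+\varepsilon})\Big],\\
\mathcal B_\Psi&=\frac{2\Omega_R^2}{w^{2l}(m+k^2)^2}\Big[|P'|^2-k\,\mathrm{Im}(\bar PP')+O(L^{-1+\varepsilon})\Big].
\end{aligned}\tag{26}
$$

Replacing $P$ by $z^l$ and $m+k^2$ by $D$ gives $2\Omega_R^2D^{-2}w^{-2l}\,l(l+ky)r^{2l-2}$. This is the near-axis form of the adiabatic field in [10]. For the LG beam, two corrections to it persist however wide the beam is.

First, the leading term at large $r$ is multiplied by $D^2/(m+k^2)^2$, which is $25/36$ for the parameters of [10]. Second, the bracket in $\mathcal B_\Psi$ tends to $(l!)^2b^{2l-2}(1-kb)$ on the axis, where the adiabatic field vanishes for $l\ge2$.

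Equation (26) also accounts for the resemblance between density and field noticed in [10]. For the LG beam, $|P|^2=r^{2l}-2lb\,y\,r^{2l-2}+O(r^{2l-2})$ at large $r$. The leading anisotropic term of $\rho_\downarrow/\rho_\uparrow$ is therefore $-2\mathcal B/(m+k^2)$, with $\mathcal B$ given by (17).

### 4.5 Prescribing the vortices

The map $Q\mapsto P$ is a bijection of the monic polynomials of degree $l$. To place the vortices at chosen points $a_1,\dots,a_l$, one uses

$$
Q=(1+ib\,\partial_z)\prod_{j=1}^l(z-a_j), \tag{27}
$$

which is a superposition of LG modes with charges $0,\dots,l$. By (7), all zeros in $r\le c_*L$ approach the chosen points. By homotopy invariance of the winding number, the total winding near each point equals its multiplicity.

In particular, the unique beam polynomial that gives $P=z^l$ is

$$
Q=z^{l-1}(z+ilb). \tag{28}
$$

With this beam, all zeros in $r\le c_*L$ lie within $O(L^{(-1+\varepsilon)/l})$ of the axis, and their total winding is $l$. The multiply quantized vortex is thus recovered in the limit by moving one unit of optical vorticity a distance $lb$ perpendicular to the recoil.

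## 5. Summary

We have determined the ground-state vortex core of a condensate with both SOAMC and SLMC in the wide-beam limit. For every charge $l$, Raman strength and nonzero tilt, an LG beam produces $l$ unit vortices at the scaled zeros of the truncated exponential. The majority component is vortex-free on a disc whose radius has the sharp order $(w^{2l}\ln w)^{1/(2l+1)}$. The same analysis corrects the adiabatic synthetic field and gives the beam needed for any prescribed core.

These results hold within two-dimensional Gross-Pitaevskii theory under condition (4). We have not computed the constants or the threshold waist, and the estimates are not uniform as $k\to0$. The lengths quoted in section 4.3 are therefore limiting values, not certified results for a particular finite cloud. The regime $\mu\ge D$ remains open.

## References

[1] J. Dalibard, F. Gerbier, G. Juzeliūnas and P. Öhberg, Rev. Mod. Phys. **83**, 1523 (2011).

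[2] N. Goldman, G. Juzeliūnas, P. Öhberg and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014).

[3] Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).

[4] K. Sun, C. Qu and C. Zhang, Phys. Rev. A **91**, 063627 (2015).

[5] M. DeMarco and H. Pu, Phys. Rev. A **91**, 033630 (2015).

[6] H.-R. Chen et al., Phys. Rev. Lett. **121**, 113204 (2018).

[7] D. Zhang et al., Phys. Rev. Lett. **122**, 110402 (2019).

[8] K.-J. Chen, F. Wu, J. Hu and L. He, arXiv:1911.00255.

[9] Y. Duan, Y. M. Bidasyuk and A. Surzhykov, Phys. Rev. A **102**, 063328 (2020).

[10] Y. Liu, Y. Chen and Y. Deng, *The synthetic gauge field and exotic vortex phase with spin-orbital-angular-momentum coupling*, arXiv:2406.20001.

[11] M. R. Dennis and J. B. Götte, Phys. Rev. Lett. **109**, 183903 (2012); arXiv:1205.6457.

[12] R. Barros et al., *High-order aberrations of vortex constellations*, arXiv:2309.14083.

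[13] E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007).

[14] S. Alama, L. Bronsard and B. Galvão-Sousa, arXiv:1209.3696.

[15] K. Attar, arXiv:1411.5479.

[16] H. Brezis, F. Merle and T. Rivière, Arch. Ration. Mech. Anal. **126**, 35 (1994).

[17] I. Shafrir, C. R. Acad. Sci. Paris Sér. I **318**, 327 (1994).

[18] P. Mironescu, C. R. Acad. Sci. Paris Sér. I **323**, 593 (1996).

[19] E. Sandier, Proc. R. Soc. Edinburgh A **128**, 349 (1998).

[20] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).

[21] R. Hardt, D. Kinderlehrer and F.-H. Lin, Ann. Inst. H. Poincaré Anal. Non Linéaire **5**, 297 (1988).

[22] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983).

[23] G. Szegő, Sitzungsber. Berl. Math. Ges. **23**, 50 (1924).
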